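\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rx}{\mathsf{x}}
\newcommand{\rp}{\mathsf{p}}
\newcommand{\fl}[1]{\lfloor #1\rfloor_h}

\begin{document}

\title{An Efficient Approximation Scheme for\\ Auctions with Costly Participation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller offers one item to $n$ independent buyers, each with a private value and a private, possibly correlated, cost of taking part. Gonczarowski, Immorlica, Li and Lucier showed how to compute a mechanism that earns half of the optimal revenue, less a small additive error. We replace one half by $1-\epsilon$. For types in $[0,1]^2$, we compute an exactly Bayesian incentive compatible mechanism with revenue at least $(1-\epsilon)\opt-\xi$, in time $f(\epsilon)$ times a polynomial in the input size and $1/\xi$. No bound on the densities is needed. We also show that a fully polynomial scheme would imply $\mathrm{P}=\mathrm{NP}$, even when all values are publicly known. Finally, we answer a question from the same paper by showing that simultaneous participation decisions can cost the seller a factor of $\Omega(n)$.
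\end{abstract}

\section{Introduction}

When attending an auction is free, the best way to sell one item to independent buyers is given by \citet{myerson1981}. Often it is not free: a bidder must prepare a bid or pass up another sale, and only she knows what this costs her. \citet{gill2024} studied revenue maximization with such private participation costs. They gave an additive FPTAS for a single buyer. For many buyers they obtained half of the optimal revenue, up to an additive error. To our knowledge this has remained the best guarantee for general type distributions.

Two obstacles stand in the way of a near-optimal mechanism. The first is the benchmark. The factor of one half is proved against the ex-ante relaxation, and no argument against that relaxation can go beyond $1-1/e$. Indeed, suppose all costs are zero and each buyer has value $1$ with probability $1/n$ and value $0$ otherwise. The relaxation is worth $1$, while no mechanism earns more than $1-(1-1/n)^n$.

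The second obstacle is that allocation probabilities cannot be rounded coarsely. A buyer with value $\$100$ and cost $\$99$ will pay $\$1$ to get the item for sure. If competition lowers her chance of winning by one percent, she will pay nothing. A near-optimal mechanism must therefore let buyers compete while keeping very precise promises to each of them. We show that such a mechanism can be computed.

\subsection{Our Contributions}

\paragraph{Computing a Nearly Revenue-Optimal Mechanism.}
As in \citet{gill2024}, $\opt$ is the best revenue over all mechanisms and all of their equilibria. In particular, the seller may approach the buyers in an adaptive order and send each one a message before she decides whether to participate. We write $|I|$ for the length of the description of the type distributions; Section~\ref{sec:model} specifies the input model.

\begin{theorem}\label{thm:main}
There is a computable function $f$ with the following property. Given $\epsilon,\xi\in(0,1)$ and $n$ independent buyers with types in $[0,1]^2$, one can compute, in time $f(\epsilon)\cdot\poly(n,|I|,1/\xi)$, a sequential opt-out-or-revelation mechanism with a truthful equilibrium whose expected revenue is at least
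\[
(1-\epsilon)\,\opt-\xi .
\]
The algorithm also outputs this revenue.
\end{theorem}

Thus the constant $\frac12$ in Theorem~1 of \citet{gill2024} can be replaced by any constant below $1$, and the degree of the polynomial does not depend on that constant. The dependence on the maximum density of the costs also disappears. Taking $\xi=\epsilon$ gives revenue $\opt-2\epsilon$ in time $f(\epsilon)\poly(n,|I|)$, an additive efficient PTAS. The construction has three steps.

\medskip\noindent\textit{Step 1: A Small Catalog of Offers.}
An \emph{offer} is a distribution over menus of lotteries. We summarize the demand that an offer places on the item by $O(\epsilon^{-2})$ tangent lines to its cumulative allocation curve. For each possible summary, a flow computation finds the offer of highest revenue. These offers form a small catalog.

\medskip\noindent\textit{Step 2: Optimizing over the Catalog.}
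Although revenue is not concave in the allocation rule, the best mechanism built from a given catalog solves a linear program with one variable per adaptive policy. Separating its dual is a Pandora's box problem in which each box can be opened in several ways and costs may be negative. We give an efficient PTAS for that problem. Its error affects only revenue, so all incentive constraints hold exactly.

\medskip\noindent\textit{Step 3: Comparing the Catalog with the Optimum.}
A catalog offer may promise more than the offer it replaces, so we cannot simply substitute it into an optimal mechanism. We argue in the dual instead. For every choice of multipliers, we turn an arbitrary mechanism into a search policy on the catalog whose payoff is nearly the mechanism's revenue. This is the main step of the proof.

\paragraph{No Fully Polynomial Scheme.}
The function $f$ cannot be made polynomial, so the single-buyer FPTAS has no counterpart for many buyers.

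\begin{theorem}\label{thm:hard}
Unless $\mathrm P=\mathrm{NP}$, no algorithm estimates $\opt$ to within an additive $\epsilon$ in time $\poly(n,|I|,1/\epsilon)$. This holds even if every value equals $1$ and the cost distributions have explicitly listed finite supports.
\end{theorem}

The same reduction rules out an FPTAS for choosing the order and prices of a sequential posted-price mechanism without participation costs.

\paragraph{The Value of Communication.}
\citet{gill2024} asked whether forbidding communication before the participation decisions loses at most a constant factor. Proposition~\ref{prop:gap} shows that it can lose a factor of $(1-1/e)n$.

\subsection{Related Work}

Auctions with publicly known participation costs were studied by \citet{menezes2000} and \citet{celik2009}. The closest work to ours is \citet{gill2024}. We take from it the model, and the observation that the seller may gain by drawing a menu at random and announcing it. That paper also obtains a $1-1/e$ guarantee when costs are independent of values and the value distributions have decreasing marginal revenue and bounded support. Theorem~\ref{thm:main} improves on this ratio too, though with a more complex mechanism.

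\citet{cremer2007} reduce auction design to the search problem of \citet{weitzman1979} when the \emph{seller} pays known costs to contact bidders. Their prizes are virtual values, whereas ours are dual variables that depend on the offer made. Optimizing revenue through an approximate virtual-welfare oracle is the approach of \citet{cai2013}, and our use of the ellipsoid method follows \citet{carr2002}. We round menus with the profit-sharing discount of \citet{madarasz2017}. Step~3 uses a contention resolution argument in the style of \citet{alaei2014} and a threshold argument in the style of \citet{samuelcahn1984}.

Our search algorithm adapts known tools. Block-adaptive policies are due to \citet{bhalgat2011} and \citet{fu2018}. \citet{segev2021} turned them into efficient schemes by solving assignment problems of constant dimension. \citet{fu2023} and \citet{beyhaghi2023} gave PTASs for Pandora's problem with nonobligatory inspection, and we borrow the treatment of large prizes from the former. \citet{beyhaghi2026} recently extended it to several selections. We need arbitrarily many actions per box and costs of both signs, so we give a full proof.

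NP-hardness of finding an optimal order was shown by \citet{agrawal2020} for optimal stopping and by \citet{xiao2020} for sequential posted pricing. Excluding an FPTAS requires an inverse-polynomial gap, which our reduction supplies.

\subsection{Roadmap}

Section~\ref{sec:model} sets up the model. Sections~\ref{sec:single}, \ref{sec:search} and~\ref{sec:multi} carry out the three steps and prove Theorem~\ref{thm:main}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. Section~\ref{sec:discuss} treats communication and lists open questions. Deferred proofs are in the appendices.

\section{Model and Preliminaries}\label{sec:model}

Buyer $i$ has a type $(v_i,c_i)\in[0,1]^2$ drawn from $\bar F_i$, independently of the other buyers. If she participates, wins with probability $x$ and pays $p$ in expectation, her utility is $xv_i-p-c_i$. If she opts out, she gets nothing, pays nothing and has utility $0$.

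\paragraph{Mechanisms.}
The seller approaches the buyers one at a time, in a possibly random and adaptive order. Each buyer receives a message, which may depend on the history, and then either opts out or sends a reply. At the end the seller allocates the item and charges payments, based on the history and the seller's own coins. A buyer observes only her type and her message. In equilibrium her (possibly random) response is almost surely optimal given these. Let $\opt$ be the supremum of the expected revenue over mechanisms and equilibria.

A reply can encode a plan for later rounds, so longer protocols add nothing, and $\opt$ is the benchmark of \citet[Section~2]{gill2024}. In their terminology, a mechanism is a \emph{sequential opt-out-or-revelation mechanism} if the replies are values and, in some equilibrium, all participants report truthfully.

\paragraph{Input.}
We use $\bar F_i$ only through the probabilities of trapezoids $\{(v,c): b\le v<b',\ c\le xv-p\}$ with rational parameters. We assume that these probabilities are rational and computable in polynomial time. This covers finite supports and piecewise polynomial densities with rational data. A remark in Section~\ref{sec:scheme} handles probabilities that can only be approximated.

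\paragraph{Parameters and Allocation Curves.}
Throughout, let
\[
\gamma=\frac1{\lceil 80/\epsilon\rceil},\qquad \theta=\frac1{1+\gamma},\qquad
h=\Big(\frac{\gamma}{\lceil n/\xi\rceil}\Big)^2,\qquad \Psi=\{0,h,2h,\dots,1\}.
\]
We call the elements of $\Psi$ \emph{levels} and write $\fl{\cdot}$ for rounding down to $\Psi$. A random level has the law of $x(s)$ for a non-increasing, left-continuous function $x$ and a uniform \emph{quantile} $s\in[0,1]$. We associate with it
\[
X(s)=\int_0^s x,\qquad Y(s)=\int_0^s(1-x),\qquad q=X(1),\qquad H(t)=\int_0^1(x-t)^+ .
\]
Subscripts will indicate which random level is meant. Integrals without limits are over $s\in[0,1]$. The function $f$ may change from one statement to the next.

\paragraph{Messages.}
Fix a mechanism and an equilibrium, and regard the recipient's name as part of each message $m$. Given $m$, every reply yields an \emph{option} $(x,p)$, consisting of an interim winning probability and an interim payment. Let $(\rx,\rp)$ be the random option chosen, with $(0,0)$ for opting out, and let $r_m=\E[\rp\mid m]$. Optimality gives $\rp\le\rx\le1$ almost surely.

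Define $\hat\rx=\fl{\rx}$, except that $\hat\rx=0$ if the level $\fl{\rx}$ has probability less than $h^2$ given $m$. This exception changes $\hat\rx$ with probability at most $h$. Let $x_m,X_m,Y_m,q_m,H_m$ refer to the law of $\hat\rx$ given $m$, and put
\[
\sigma_m=\Pr[\hat\rx\ge1-\gamma\mid m].
\]
For $t\in\Psi$, the number $H_m(t)$ is either $0$ or at least $h^3$. Since there is only one item, summing over the messages sent gives
\begin{equation}\label{eq:supply}
\E\sum_m q_m\le1\qquad\text{and}\qquad \E\sum_m\sigma_m\le2 .
\end{equation}

\section{A Catalog of Offers for a Single Buyer}\label{sec:single}

A \emph{menu} is a set of entries $(x,p)\in\Psi^2$ with $x>0$ and $p\le x$. The buyer picks the entry maximizing $xv-p$, breaking ties toward larger $x$, and buys it if $xv-p\ge c$. Her level is then $x$, and it is $0$ if she buys nothing. An \emph{offer} $a$ to a buyer is a distribution over menus, whose realization she sees. Let $r_a\ge0$ be its expected revenue and $\mu_{a\ell}$ the probability of level $\ell$. The symbols $x_a,X_a,Y_a,q_a,H_a$ refer to this random level.

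The first two lemmas say that offers are expressive enough and that we can optimize over them. Their proofs are in Appendix~\ref{apx:single}.

\begin{lemma}\label{lem:round}
For every message $m$ there is an offer $a$ to the same buyer with $r_a\ge r_m-5\sqrt h$ and $H_a(t)\le H_m(t)$ for all $t\in\Psi$.
\end{lemma}

\begin{lemma}\label{lem:flow}
Given rational bounds $B_t\ge0$ for some levels $t$, an offer maximizing $r_a$ subject to $H_a(t)\le B_t$ can be computed in time polynomial in $1/h$ and the input size.
\end{lemma}

We now choose which bounds to impose. Let $T\subseteq\Psi$ consist of those points of $[0,1]$ that are multiples of $\gamma^2$, or have the form $\lfloor(1+\gamma)^j\rfloor h$ or $1-\lceil(1+\gamma)^j\rceil h$ for an integer $j\ge0$. For a level $u$, let $u^\uparrow$ be the least point of $T$ that is at least $u$. By construction $u^\uparrow-u\le\gamma\min\{u,1-u\}$. Since $x^\uparrow=u^\uparrow$ whenever $u\le x\le u^\uparrow$, it follows that
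\begin{equation}\label{eq:grid}
(u^\uparrow-x)^+\le\gamma\min\{x,1-x\}\qquad\text{for all levels }x\ge u .
\end{equation}

A \emph{signature} is a set of at most $3/\gamma^2$ constraints $H_a(t)\le B_t$, where $t\in T$ and $B_t$ is either $0$ or a power of $\theta$ in $[\theta^2h^3,1]$. The \emph{catalog} contains one revenue-maximizing offer for each buyer and each signature. There are $(\gamma^{-1}\log(1/h))^{O(1/\gamma^2)}$ signatures. This is at most $f(\epsilon)/h$, because $(\ln z)^k\le k!\,z$ for $z\ge1$. By Lemma~\ref{lem:flow}, the catalog can be computed within the time bound of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:net}
For every message $m$ there is a catalog offer $a=a(m)$ to the same buyer such that $r_a\ge\theta^2(r_m-5\sqrt h)$, $q_a\le q_m$, and
\begin{equation}\label{eq:net}
X_a(s)-X_m(s)\le2\gamma\min\{Y_m(s),q_m\}\qquad\text{for all }s\in[\gamma\sigma_m,1].
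\end{equation}
\end{lemma}

\begin{proof}
We drop the subscript $m$ from $x,X,Y,q,H,\sigma$. Select the following points of $T$:
\begin{enumerate}
\item[(i)] all multiples of $\gamma^2$;
\item[(ii)] if $\sigma>0$, the points $x(\theta^j\sigma)^\uparrow$ for $0\le j\le1/\gamma^2$;
\item[(iii)] if $q>0$, for each $1\le j\le1/\gamma$, the largest $t_j\in T$ with $H(t_j)\ge j\gamma q$, and its successor in $T$.
\end{enumerate}
These are at most $3/\gamma^2$ points. For each selected $t$ choose an allowed bound $B_t\in[\theta^2H(t),\theta H(t)]$, and let $a$ be the catalog offer for this signature. The signature is satisfied by using the offer of Lemma~\ref{lem:round} with probability $\theta^2$ and the empty menu otherwise. This gives the bound on $r_a$. The constraint at $t=0$ gives $q_a\le q$, which also proves \eqref{eq:net} if $q=0$. So let $q>0$ and $s>0$.

For every selected $t$ we have
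\begin{equation}\label{eq:tangent}
X_a(s)\le ts+H_a(t)\le ts+\theta H(t).
\end{equation}
Hence $X_a(s)-X(s)$ is at most
\[
\Delta(s,t):=ts+H(t)-X(s)=\int_0^s(t-x)^++\int_s^1(x-t)^+ .
\]
Put $u=x(s)$. The second integral vanishes if $t\ge u$, and the first vanishes if $t\le u$.

\emph{The bound by $q$.} If $u^\uparrow$ is selected, then $\Delta(s,u^\uparrow)\le\gamma q$ by \eqref{eq:grid}. Otherwise let $t$ be the largest selected point below $u$, so that no point of $(t,u^\uparrow]$ is selected. We have $\Delta(s,t)\le H(t)-H(u)$. If this exceeded $\gamma q$, some $j$ would satisfy $H(t)\ge j\gamma q>H(u)$. Then $t\le t_j<u$, and the successor of $t_j$ would be a selected point of $(t,u^\uparrow]$, a contradiction.

\emph{The bound by $Y(s)$ for $s>\sigma$.} Here $u<1-\gamma$. Let $t\le1-\gamma$ be the least multiple of $\gamma^2$ that is at least $u$. On $[0,s]$, the function $(t-x)^+$ is at most $\gamma^2$ and vanishes unless $1-x>\gamma$. Thus $\Delta(s,t)\le\gamma Y(s)$.

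\emph{The bound by $Y(s)$ for $\gamma\sigma\le s\le\sigma$.} Since $\theta^{1/\gamma^2}\le\gamma$, some $s'=\theta^j\sigma$ from (ii) satisfies $\theta s'\le s\le s'$. For $t=x(s')^\uparrow$, \eqref{eq:grid} gives $\Delta(s',t)\le\gamma Y(s')$. By \eqref{eq:tangent},
\[
Y_a(s)\ge(1-t)s-\theta H(t)\ge\theta\big((1-t)s'-H(t)\big)=\theta\big(Y(s')-\Delta(s',t)\big)\ge(1-2\gamma)Y(s).
\]
As $X_a-X=Y-Y_a$, this completes the proof.
\end{proof}

\section{From Mechanisms to Search}\label{sec:search}

\subsection{A Linear Program over Policies}

A \emph{policy} $P$ makes catalog offers to distinct buyers, one at a time, and observes the resulting levels. It is deterministic and adaptive, and it ends by naming at most one of those buyers. Let $\pi_a(P)$ be the probability that it makes offer $a$. Let $w_{a\ell}(P)$ be the probability that it makes offer $a$, observes level $\ell$ and names that buyer. Write $\LP$ for the value of the following program over distributions $y$ on policies:
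\begin{equation}\label{eq:lp}
\max\ \sum_Py_P\sum_a\pi_a(P)\,r_a\qquad\text{s.t.}\qquad
\sum_Py_P\big(w_{a\ell}(P)-\pi_a(P)\,\mu_{a\ell}\,\ell\big)\ge0\quad\forall a,\ell .
\end{equation}
The policy that does nothing is feasible, and $r_a\le q_a$, so $0\le\LP\le1$.

\begin{lemma}\label{lem:implement}
Every feasible $y$ yields a sequential opt-out-or-revelation mechanism whose revenue in a truthful equilibrium equals the objective value of $y$.
\end{lemma}

\begin{proof}
Delete from each menu the entries bought with probability zero. Let $\bar\pi$ and $\bar w$ be the averages of $\pi$ and $w$ under $y$. The seller secretly draws $P\sim y$ and runs it. To make offer $a$, the seller draws a menu from $a$ and sends both $a$ and the menu to the buyer. A buyer who reports a value is assigned the best entry for that value and pays its price. The policy is told only her level. If it names a buyer with offer $a$ and level $\ell$, she receives the item with probability $\bar\pi_a\mu_{a\ell}\ell/\bar w_{a\ell}\le1$. Buyers who get no offer are shown the empty menu at the end.

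Suppose the other buyers respond as in Section~\ref{sec:single}. Consider a buyer who receives offer $a$ and takes an entry of level $\ell$. Given $a$, her menu and her type are independent of $P$ and of the history, and the rest of the run depends on her response only through $\ell$. She is therefore named with probability $\bar w_{a\ell}/(\bar\pi_a\mu_{a\ell})$, and she wins with probability exactly $\ell$. So she faces precisely the menu she was shown, and responding as in Section~\ref{sec:single} is optimal.
\end{proof}

\subsection{The Dual Search Problem}

In the \emph{search problem} there are $n$ boxes, each with a finite list of actions. Action $a$ has a cost $\kappa_a\in\mathbb R$ and reveals a finitely supported prize $Z_a\ge0$, independently of the past. A searcher adaptively uses at most one action per box. Her payoff is the largest prize seen (zero if there is none) minus the costs paid. Let $L\ge0$ be the optimal expected payoff. Randomization does not increase it.

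Attach multipliers $\lambda_{a\ell}\ge0$ to the constraints of \eqref{eq:lp}. The Lagrangian value of a policy is
\[
\Lambda(P,\lambda)=\sum_{a,\ell}\lambda_{a\ell}\,w_{a\ell}(P)-\sum_a\pi_a(P)\,\kappa_a,
\qquad\text{where}\quad\kappa_a=\sum_\ell\mu_{a\ell}\,\ell\,\lambda_{a\ell}-r_a .
\]
Maximizing it over $P$ is a search problem: buyers are boxes, offers are actions, and level $\ell$ of offer $a$ carries the prize $\lambda_{a\ell}$. Write $L(\lambda)$ for its optimum. Linear programming duality gives
\begin{equation}\label{eq:dual}
\LP=\min_{\lambda\ge0}L(\lambda).
\end{equation}

We will use two facts about any search problem. Define the \emph{gain} of an action when the best prize so far is $V$, and the best gain of box $i$, by
\[
G_a(V)=\E(Z_a-V)^+-\kappa_a,\qquad \Gamma_i(V)=\max_{a\text{ of box }i}G_a(V)^+,\qquad\Gamma=\sum_i\Gamma_i .
\]
These functions are non-increasing. First, let $a_t$ be the action used at step $t$ and $V_t$ the best prize before that step, with $V_1=0$. The increments of $V_t$ telescope, so
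\begin{equation}\label{eq:gain}
\text{expected payoff}=\E\sum_tG_{a_t}(V_t).
\end{equation}
Second, little can be gained above the threshold $L$.

\begin{lemma}\label{lem:threshold}
Let $\tau>L$ and let $S$ be a set of boxes. Go through the boxes $i\in S$ with $\Gamma_i(\tau)>0$, use an action attaining $\Gamma_i(\tau)$ on each, and stop at the first prize above $\tau$. The probability $\rho$ of finding such a prize is at most $L/\tau$. Moreover, $\Gamma(\tau)\le L$.
\end{lemma}

\begin{proof}
Each of these boxes is reached with probability at least $1-\rho$. Counting only prizes above $\tau$, we get $L\ge\rho\tau+(1-\rho)\sum_{i\in S}\Gamma_i(\tau)$. This gives the first claim. For $S=[n]$ it gives the second, because $\tau>L$.
\end{proof}

The following theorem is proved in Appendix~\ref{apx:search}.

\begin{theorem}\label{thm:search}
For every $\epsilon>0$, a deterministic search policy with expected payoff at least $(1-\epsilon)L$ can be computed in time $f(\epsilon)$ times a polynomial in the size of the instance. For instances arising from \eqref{eq:lp}, its probabilities $\pi_a$ and $w_{a\ell}$ can be computed in the same time.
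\end{theorem}

\section{Mechanisms for Multiple Buyers}\label{sec:multi}

\subsection{Approximate Optimality of the Catalog}

\begin{proposition}\label{prop:catalog}
$\LP\ge(1-38\gamma)\,\opt-5n\sqrt h$.
\end{proposition}

Two errors must be controlled. The excess allocation permitted by \eqref{eq:net} is charged to a search policy that awards the item more often than promised. On the top quantiles $s<\gamma\sigma_m$, where \eqref{eq:net} says nothing, we cap the prizes and show that the caps rarely matter.

\begin{proof}
Fix a mechanism, an equilibrium and multipliers $\lambda\ge0$. Let $R=\E\sum_mr_{a(m)}$. We will show that
\begin{equation}\label{eq:goal}
(1+36\gamma)\,L(\lambda)\ge R .
\end{equation}
By Lemma~\ref{lem:net}, $R\ge\theta^2(\E\sum_mr_m-5n\sqrt h)$, and $\E\sum_m r_m$ is the mechanism's revenue. So \eqref{eq:goal} and \eqref{eq:dual} imply the proposition.

Write the prize of offer $a$ as a non-increasing function $Z_a(s)$ of a uniform quantile $s$. A searcher who sees the prize can generate $s$ with her own coins. By the rearrangement inequality, $\kappa_a\le\int x_aZ_a-r_a$. Raising costs only lowers the optimum, so we may assume equality. Let $L$ be the resulting optimum. For a message $m$ with $a=a(m)$, define
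\[
s_a(z)=\Pr[Z_a>z],\qquad W_m=\int_0^\infty\min\{Y_a(s_a(z)),q_m\}\dd z,\qquad e_m=4\gamma\,(r_a+W_m).
\]

\medskip\noindent\emph{Part 1: the total error satisfies $\E\sum_me_m\le32\gamma L$.}
Let $d(s)=(1-x_a(s))\,\one[Y_a(s)\le q_m]$. Then $\int_0^sd=\min\{Y_a(s),q_m\}$, and hence $\int d\cdot Z_a=W_m$.

Consider a searcher who visits the boxes in a fixed order. At box $i$, with probability $1/4$, she draws a fresh $m$ from the marginal law of buyer $i$'s message and uses $a=a(m)$. On seeing $s$, she accepts the prize and stops with probability $x_a(s)+d(s)\le1$. Given $m$, the expected accepted prize minus the cost is $r_a+W_m\ge0$, and she stops with probability at most $q_a+q_m\le2q_m$. By \eqref{eq:supply} she reaches each box with probability at least $1/2$. Therefore $L\ge\frac18\E\sum_m(r_{a(m)}+W_m)$, as claimed.

\medskip\noindent\emph{Part 2: fictitious prizes.}
Fix $m$ and $a=a(m)$. Abbreviate $Z=Z_a$, $r=r_a$ and $\sigma=\sigma_m$. If $\sigma>0$, let
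\[
\beta=r/X_m(\sigma),\qquad\zeta=\max\{Z(\gamma\sigma),\beta\}.
\]
If $\sigma=0$, let $\beta=0$ and $\zeta=\infty$. Define
\[
\hat Z=\min\{Z,\zeta\},\qquad \tilde Z_m=\max\{\hat Z,\ \beta\,\one[s\le\sigma]\},\qquad
\tilde G_m(V)=r+\int(\tilde Z_m-V)^+-\int x_m\tilde Z_m .
\]
We claim that
\begin{equation}\label{eq:compare}
\tilde G_m(V)\le G_a(V)^++e_m\qquad\text{for all }V\ge0 .
\end{equation}
If $V\ge\zeta$, then $\sigma>0$ and $\tilde Z_m\le V$, so $\tilde G_m(V)\le r-\beta X_m(\sigma)=0$.

Now let $V<\zeta$. Then $(Z-V)^+=(\hat Z-V)^++(Z-\hat Z)$. Since $x_a\le1$,
\[
G_a(V)\ge r+\int(\hat Z-V)^+-\int x_a\hat Z .
\]
Since $0\le\tilde Z_m-\hat Z\le\beta\,\one[s\le\sigma]$,
\[
\tilde G_m(V)\le r+\int(\hat Z-V)^+-\int x_m\hat Z+\beta Y_m(\sigma).
\]
Subtracting, and writing $\hat Z$ as the integral of the indicators of its level sets,
\[
\tilde G_m(V)-G_a(V)\le\beta Y_m(\sigma)+\int_0^\zeta(X_a-X_m)(s_a(z))\dd z .
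\]
We split the last integral in two.
\begin{itemize}
\item Where $s_a(z)\ge\gamma\sigma$, inequality \eqref{eq:net} applies at $s_a(z)$. It also implies $Y_m\le2Y_a$ at that point. This part is therefore at most $4\gamma W_m$.
\item Where $s_a(z)<\gamma\sigma$, we have $Z(\gamma\sigma)\le z<\zeta$, which forces $z<\beta$. The integrand is at most $Y_m(s_a(z))\le Y_m(\sigma)$. This part is therefore at most $\beta Y_m(\sigma)$.
\end{itemize}
Finally, $x_m\ge1-\gamma$ on $(0,\sigma]$, so $\beta Y_m(\sigma)\le\gamma r/(1-\gamma)\le2\gamma r$. This proves \eqref{eq:compare}.

\medskip\noindent\emph{Part 3: fictitious gains along the mechanism.}
Run the mechanism, and let $m_t$ be its $t$-th message and $a_t=a(m_t)$. Using independent coins, attach to the $t$-th response a quantile $s_t$ with $\hat\rx=x_{m_t}(s_t)$. Types are independent, so $s_t$ can be taken uniform given $m_t$ and the earlier history. Let $\tilde V_t=\max_{j<t}\tilde Z_{m_j}(s_j)$, with $\tilde V_1=0$.

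Given her message $m$ and her quantile $s$, a buyer wins with probability at least $x_m(s)$. The largest fictitious prize is at least that of the winner, so its expectation is at least $\E\sum_m\int x_m\tilde Z_m$. Telescoping as in \eqref{eq:gain} gives $\E\sum_t\tilde G_{m_t}(\tilde V_t)\ge R$. Put
\[
g_t=\big(\tilde G_{m_t}(\tilde V_t)-e_{m_t}\big)^+ .
\]
By Part~1 and \eqref{eq:compare},
\begin{equation}\label{eq:gt}
\E\sum_tg_t\ge R-32\gamma L\qquad\text{and}\qquad g_t\le G_{a_t}(\tilde V_t)^+ .
\end{equation}

We also need a bound on the gains that remain after a given history. Let $\tau>L$. Using $(z-V)^+\le(z-\tau)^++(\min\{z,\tau\}-V)^+$ and then \eqref{eq:compare} at $\tau$, we get
\[
g_t\le G_{a_t}(\tau)^++\int\big(\min\{\tilde Z_{m_t},\tau\}-\tilde V_t\big)^+ .
\]
The first terms sum to at most $\Gamma(\tau)\le L$, by Lemma~\ref{lem:threshold}. The second term is the conditional expected increment of $\min\{\tilde V_t,\tau\}$, and these increments sum to at most $\tau$. Letting $\tau\downarrow L$ shows that, after any history, the expected sum of the remaining $g_t$ is at most $2L$.

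\medskip\noindent\emph{Part 4: a search policy.}
The searcher simulates the process of Part~3. Let $V_t$ be her best real prize before step $t$. If $G_{a_t}(V_t)\ge0$, she uses $a_t$ and takes $s_t$ to be the quantile of its prize. Otherwise she draws $s_t$ herself. She then samples the buyer's response given $(m_t,s_t)$ and continues. The simulation has the correct law, and by \eqref{eq:gain} her expected payoff is $\E\sum_tG_{a_t}(V_t)^+$.

Call step $t$ an \emph{overflow} if $s_t<\gamma\sigma_{m_t}$. At any other step the cap is inactive, so $Z_{a_t}(s_t)\le\tilde Z_{m_t}(s_t)$. Up to and including the first overflow we thus have $V_t\le\tilde V_t$, and hence $G_{a_t}(V_t)^+\ge g_t$. By \eqref{eq:supply}, an overflow occurs with probability at most $2\gamma$. Combining this with \eqref{eq:gt} and the bound on the remaining gains,
\[
L\ \ge\ \E\sum_tg_t-2\gamma\cdot2L\ \ge\ R-36\gamma L .
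\]
This proves \eqref{eq:goal}.
\end{proof}

\subsection{The Approximation Scheme}\label{sec:scheme}

We use the following form of the ellipsoid method \citep[Section~6.4]{gls1988}. Given a separation oracle for a rational polyhedron and a bound on the encoding length of each defining inequality, emptiness can be decided in oracle time polynomial in that bound and the dimension.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the catalog. For each $\nu\in\Psi$, run the ellipsoid method on
\[
\{\lambda\ge0:\ \Lambda(P,\lambda)\le\nu\text{ for all }P\}.
\]
If $Q$ is a common denominator of the $\mu_{a\ell}$, then all $\pi_a(P)$ and $w_{a\ell}(P)$ are multiples of $Q^{-n}$. So each inequality has encoding length polynomial in the size of the catalog. At a query point $\lambda\ge0$, apply Theorem~\ref{thm:search} with accuracy $\epsilon/2$. If the resulting policy has $\Lambda(P,\lambda)>\nu$, return its inequality. Otherwise abandon this value of $\nu$.

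Suppose $\nu<(1-\epsilon/2)\LP$. By \eqref{eq:dual} the run is never abandoned, and it reports emptiness. It is also a valid run for the polyhedron defined by $\lambda\ge0$ and the returned inequalities alone, so that polyhedron is empty too. By duality, \eqref{eq:lp} restricted to the returned policies and the empty policy has value greater than $\nu$.

Now solve \eqref{eq:lp} over the empty policy and all policies returned in any run. By Proposition~\ref{prop:catalog}, the value is at least
\[
(1-\epsilon/2)\LP-h\ \ge\ (1-\epsilon/2-38\gamma)\opt-5n\sqrt h-h\ \ge\ (1-\epsilon)\opt-\xi .
\]
Lemma~\ref{lem:implement} turns the solution into a mechanism with this revenue. The total time is $f(\epsilon)$ times a fixed polynomial in $1/h$ and the size of the catalog.
\end{proof}

\paragraph{Remark: Approximate Access to the Distributions.}
Suppose the trapezoid probabilities are arbitrary reals that we can approximate. Replace each purchase probability $\omega$ in the proof of Lemma~\ref{lem:flow} by a rational $\tilde\omega\in(\theta\omega,\ \theta\omega+\gamma h^4/2]$. The seller realizes these probabilities by showing the menu with probability $\theta$ and, when nothing is bought, sometimes reporting a dummy level to the policy. A named dummy gets nothing, so the incentive argument of Lemma~\ref{lem:implement} is unchanged.

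Lemma~\ref{lem:round} then loses only a further factor $\theta$ in revenue. Indeed, after deleting entries that are never bought, the modified $H_a(t)$ is $0$ if $H_m(t)=0$, and is at most $\theta H_m(t)+\gamma h^3/2\le H_m(t)$ otherwise. Revenue is overstated by at most $h^3$ per buyer. Our parameters absorb both losses, so the revenue guarantee holds for arbitrary distributions on $[0,1]^2$.

\section{Hardness of Fully Polynomial Approximation}\label{sec:hard}

Suppose every value equals $1$. Given a message $m$, all participants then obtain the same utility $u_m$ before costs. A buyer participates if $c<u_m$ and opts out if $c>u_m$. A participant's interim payment is her winning probability minus $u_m$. Hence
\begin{equation}\label{eq:unit}
\text{revenue}\ \le\ \Pr[\text{someone participates}]-\E\sum_{\text{participants}}u_m .
\end{equation}

\begin{lemma}\label{lem:spm}
If all values equal $1$ and the costs have finite supports, then $\opt$ is attained by sequential posted pricing in a fixed order. Each buyer is either skipped or offered a price $1-c'$, where $c'$ is in the support of her cost.
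\end{lemma}

\begin{proof}
Define the \emph{loss} to be $u_m$ for the first participant, or $1$ if there is none. Participants have $u_m\ge0$, so by \eqref{eq:unit} the revenue is at most one minus the expected loss. Equality holds for posted prices. Let $y(S)$ be the least expected loss of a pricing of the stated form on the set $S$ of buyers, with $y(\emptyset)=1$.

We show by induction on $|S|$ that, if nobody has participated and $S$ remains, every mechanism has conditional expected loss at least $y(S)$. Suppose buyer $j$ is next, receives $m$, and participates with probability $Q$. The expected loss is at least $Qu_m+(1-Q)\,y(S\setminus\{j\})$. This is linear in $Q$, and $\Pr[c_j<u_m]\le Q\le\Pr[c_j\le u_m]$. Each endpoint is either $0$ or $\Pr[c_j\le c']$ for a support point $c'\le u_m$. So skipping $j$, or posting one of these prices $1-c'$, does at least as well.
\end{proof}

A posted price acts on the continuation loss as an affine map. We choose these maps to be tangents to the concave functions $y\mapsto y/(1+by)$, which commute under composition. An order then reaches the ideal loss only if it uses every tangent at its point of contact.

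\begin{proof}[Proof of Theorem~\ref{thm:hard}]
In \textsc{3-Partition} we are given an integer $B$ and integers $b_1,\dots,b_{3k}\in(B/4,B/2)$ with sum $kB$. The question is whether they can be split into $k$ groups of sum $B$. This is NP-complete even when the numbers are written in unary \citep{garey1979}.

Let $N=kB+1$. Call $\tau\in\{1,\dots,N-b_j\}$ \emph{admissible} for $j$ if the open interval $(\tau-1,\tau-1+b_j)$ contains no multiple of $B$. Buyer $j$ has value $1$. Her cost is supported on $1$ and on the points $1/(2\tau+b_j)$ for admissible $\tau$, with
\[
\Pr\Big[c_j\le\frac1{2\tau+b_j}\Big]=1-\frac{\tau^2}{(\tau+b_j)^2}.
\]
The point and the probability both decrease in $\tau$, so this is a valid distribution. The instance has polynomial size.

If the loss after buyer $j$ is $y$, posting the price indexed by $\tau$ gives loss
\[
A_{j,\tau}(y)=\frac{b_j+\tau^2y}{(\tau+b_j)^2}.
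\]
Skipping her gives $y$, and price $0$ gives $1$. Direct expansion shows that
\begin{equation}\label{eq:contact}
A_{j,\tau}\Big(\frac1z\Big)-\frac1{z+b_j}=\frac{b_j\,(z-\tau)^2}{z\,(z+b_j)\,(\tau+b_j)^2}.
\end{equation}

Take any pricing as in Lemma~\ref{lem:spm} and renumber the buyers from last to first. Let $y_j$ be the expected loss of its restriction to buyers $1,\dots,j$, and let $z_j=1+b_1+\dots+b_j$. Then $y_0=z_0=1$, and induction with \eqref{eq:contact} gives $y_j\ge1/z_j$. Call $j$ \emph{tight} if she is offered the price indexed by $\tau=z_{j-1}$.

All buyers can be made tight exactly when some order has every $z_{j-1}$ admissible for $j$. This says that every multiple of $B$ up to $kB$ is a partial sum of the $b_j$ in that order. Such an order exists exactly when the instance of \textsc{3-Partition} is solvable. In that case $\opt=1-1/N$.

Otherwise, let $j$ be the largest index that is not tight. If buyer $j$ is offered a price indexed by $\tau\ne z_{j-1}$, then \eqref{eq:contact} gives $y_j-1/z_j\ge N^{-4}$. If she is skipped or offered price $0$, then $y_j\ge1/z_{j-1}$, which gives the same bound. Each index $l>j$ multiplies this excess by $(z_{l-1}/z_l)^2$, and these factors multiply to $(z_j/N)^2\ge N^{-2}$. Hence $\opt\le1-1/N-N^{-6}$. An estimate with $\epsilon=N^{-6}/3$ distinguishes the two cases.
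\end{proof}

Posted pricing on this instance is the same as posted pricing for buyers with values $1-c_j$ and no participation costs. So that problem has no FPTAS either, unless $\mathrm P=\mathrm{NP}$.

\section{Discussions}\label{sec:discuss}

\subsection{Alternative Communication Models}

Our benchmark is the one-way communication model, the main model of \citet{gill2024}. They also describe a more permissive two-way model, and a no-communication model in which all buyers decide simultaneously and receive no messages. They ask whether the revenues in these last two models are within a constant factor. The gap is already unbounded between one-way communication and none.

\begin{proposition}\label{prop:gap}
For every $n\ge2$ there are $n$ i.i.d.\ buyers for which $\opt\ge(1-1/e)/n$, while every equilibrium of every mechanism without communication earns at most $1/n^2$.
\end{proposition}

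\begin{proof}
Each buyer has value $1$. Her cost is $1-1/n$ with probability $1/n$, and $1$ otherwise. Posting the price $1/n$ to the buyers in turn earns at least $(1-1/e)/n$.

Without communication, the buyers participate independently, with some probabilities $Q_i$ and utilities $u_i$ before costs. By \eqref{eq:unit}, the revenue is at most $1-\prod_i(1-Q_i)-\sum_iQ_iu_i$. If $u_i\ge1$, setting $Q_i=0$ does not decrease this expression. Every other buyer with $Q_i>0$ has $u_i\ge1-1/n$ and $Q_i\le1/n$. Replace her $u_i$ by $1-1/n$. The expression is multilinear, so it is maximized with all $Q_i\in\{0,1/n\}$. The $k$-th nonzero coordinate adds $\frac1n\big((1-1/n)^{k-1}-(1-1/n)\big)$. This is $1/n^2$ for $k=1$ and at most $0$ for $k\ge2$.
\end{proof}

\subsection{Open Questions}

The mechanism of \citet{gill2024} has two features that we do not claim for ours. Its participation equilibrium is unique up to ties, and its guarantee also holds against the two-way optimum. In addition, our function $f$ is far too large for practical use. This leaves the following questions.
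\begin{enumerate}
\item Can nearly optimal revenue be obtained in every equilibrium of a computed mechanism?
\item Do the two-way and no-communication models admit approximation schemes against their own optima?
\item For explicitly listed distributions, can the additive term $\xi$ be removed? Can $f$ be made singly exponential?
\end{enumerate}

\appendix

\section{Missing Proofs for the Single-Buyer Setting}\label{apx:single}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Maximizing $r_a$ subject to $H_a\le H_m$ on $\Psi$ is a finite linear program over distributions on menus, and the empty menu is feasible. Take multipliers $\lambda_t\ge0$ and set $C(x)=\sum_t\lambda_t(x-t)^+$. Say that selling an entry $(x,p)$ earns the profit $p-C(x)$, and that selling nothing earns $0$. By duality, it suffices to find a menu with expected profit at least $\E[\rp-C(\hat\rx)\mid m]-5\sqrt h$.

For an option $(x,p)$ available after $m$, put $\phi=p-C(\fl x)$. Put $\phi=0$ for opting out. Keep the options with $p\le x$ and $\phi>h$, and replace each of them by the entry
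\[
\big(\fl x,\ \fl{p-\sqrt h\,\phi}\big).
\]
This is a valid entry, since $h<\phi\le p\le x\le1$. Its profit is at least $(1-\sqrt h)\phi-h$, and hence at least $\max\{-h,\ \phi-2\sqrt h\}$. For every type, the utility of the entry minus that of the option lies within $h$ of $\sqrt h\,\phi$. The last two statements also hold for opting out.

Consider a buyer whose equilibrium choice has parameter $\phi$, and whose choice from the new menu comes from an option (or from opting out) with parameter $\phi'$. If her equilibrium option was kept, then optimality of both choices gives $\sqrt h\,\phi'+h\ge\sqrt h\,\phi-h$. So $\phi'\ge\phi-2\sqrt h$, and the new profit is at least $\phi-4\sqrt h$. If it was not kept, or she opted out, then $\phi\le h$ and the new profit is at least $-h$. In both cases the new profit is at least $\phi^+-4\sqrt h$.

Finally, $\rp-C(\hat\rx)$ equals $\phi$ except on an event of probability at most $h$, where it is at most $1$. Thus $\E[\phi^+\mid m]\ge\E[\rp-C(\hat\rx)\mid m]-h$, which gives the required bound.
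\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Remove from a menu the entries that are not picked for any $v\in\mathbb R$. What remains is a sequence of entries $e_j=(x_j,p_j)$, $1\le j\le k$, in which both the levels and the breakpoints $b_j=(p_{j+1}-p_j)/(x_{j+1}-x_j)$ strictly increase. Put $b_0=-\infty$ and $b_k=\infty$. In any such sequence, $e_j$ is bought exactly when $b_{j-1}\le v<b_j$ and $c\le x_jv-p_j$. The probability $\omega$ of this trapezoid depends only on $(e_{j-1},e_j,e_{j+1})$.

Pad the sequences with a start symbol and an end symbol. Form an acyclic graph whose vertices are the possible consecutive pairs, with an arc $(e,e')\to(e',e'')$ whenever the breakpoints increase. Label this arc with $e'$ and its probability $\omega$. Join a source to the pairs containing the start symbol, and join the pairs containing the end symbol to a sink. The graph has size $O(h^{-6})$.

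Source--sink paths correspond to menus, including the empty one, so unit flows correspond to offers. Both $r_a$ and $H_a(t)$ are linear in the flow. Solve the resulting linear program and decompose the optimal flow into polynomially many paths.
\end{proof}

\section{Missing Proofs for the Search Problem}\label{apx:search}

We first give a selection lemma. It plays the role of the multi-dimensional assignment theorem of \citet{segev2021}.

\begin{lemma}\label{lem:vector}
Let $U_1,\dots,U_n\subset\mathbb Q_{\ge0}^D$ be finite sets containing $0$, and let $\omega\in(0,1)$. A \emph{selection} picks one vector from each set. In time $f(D,\omega)$ times a polynomial in the input size, one can list selections such that every selection with sum in $[0,3]^D$ has its sum within $4\omega$, in each coordinate, of the sum of a listed one.
\end{lemma}

\begin{proof}
Fix a target selection. We describe guesses about it, whose number depends only on $D$ and $\omega$. The algorithm tries them all.

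Let $\rho_0=1$ and $\rho_{j+1}=\omega\rho_j/(5D)$. The target vectors have total $\ell_1$-norm at most $3D$. So for some $j\le3D/\omega$, those with norm in $(\rho_{j+1},\rho_j]$ have total norm at most $\omega$. Guess $j$ and ignore those vectors. Call a vector \emph{large} if its norm exceeds $\rho_j$, and \emph{small} if its norm is at most $\rho_{j+1}$.

The target has at most $M=3D/\rho_j$ large vectors. Guess the cells that contain them in a grid of side $\omega/M$. By bipartite matching, find vectors in these cells that come from distinct sets $U_i$. Their sum is within $\omega$ of the sum of the large target vectors.

Next, guess the cell of side $\omega$ that contains the sum of the small target vectors. Solve a linear program for distributions over the small vectors of each $U_i$ whose means sum to a point of that cell. Apart from non-negativity, it has $n$ equalities and $2D$ inequalities. So at a vertex, all but at most $2D$ of the distributions are point masses.

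Select the matched vector for each matched set, the point mass for each other set that has one, and $0$ for the rest. This changes the sum of the small vectors by at most $(M+2D)\rho_{j+1}\le\omega$. The four errors add up to at most $4\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
Assume $\epsilon<1$, and let $\delta=1/\lceil8/\epsilon\rceil$ and $\Gamma^*=\max_i\Gamma_i(0)$. By \eqref{eq:gain}, $\Gamma^*\le L\le n\Gamma^*$. If $\Gamma^*=0$, do nothing. Otherwise try each unit of money $2^j\Gamma^*$ with $0\le j\le\lceil\log_2n\rceil$, and keep the best policy found. In one of these units $1/2\le L\le1$, and it suffices to lose at most $4\delta$ there.

\medskip\noindent\emph{Part 1: a constant number of states.}
This part follows \citet{fu2023}. Round every prize of size at most $1/\delta$ down to a multiple of $\delta$. This lowers the optimum by at most $\delta$ and does not raise any payoff. From now on, $G$ and $\Gamma$ refer to the rounded instance. Lemma~\ref{lem:threshold} gives $\Gamma(1/\delta)\le1$, and we discard any unit for which this fails.

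Group the prizes $V>1/\delta$ by the value of $\lfloor\Gamma(V)/\delta\rfloor$, and let $\bar V$ be the largest prize in the group of $V$. For $V\le1/\delta$ let $\bar V=V$. The map $V\mapsto\bar V$ is monotone. Including $0$, it takes at most $K=\delta^{-2}+\delta^{-1}+2$ values, which we call \emph{states}.

In the \emph{surrogate problem}, using action $a$ in state $k$ earns $G_a(k)$ and moves to state $\max\{k,\bar Z_a\}$. Since $\bar V\ge V$, identity \eqref{eq:gain} shows that the surrogate value of a policy is at most its true expected payoff. Let $\Phi(S,k)$ be the optimal surrogate value from state $k$ with the set $S$ of boxes. It is non-decreasing in $S$. It is non-increasing in $k$, because a searcher can pretend to be in a higher state. Hence $0\le\Phi\le1$, and optimal policies use only actions of non-negative gain.

We claim that $\Phi([n],0)\ge L-3\delta$. Follow an optimal policy for the rounded instance until the best prize $V$ exceeds $1/\delta$. Until then the gains in the two problems agree. If $S$ is the set of remaining boxes, that policy gains at most
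\[
\sum_{i\in S}\Gamma_i(V)\le\sum_{i\in S}\Gamma_i(\bar V)+\delta
\]
from then on. Switch instead to the procedure of Lemma~\ref{lem:threshold} with $\tau=\bar V$. It reaches each of its boxes with probability at least $1-\delta$. Since $\Gamma(\bar V)\le1$, it earns at least $\sum_{i\in S}\Gamma_i(\bar V)-\delta$. The claim follows.

\medskip\noindent\emph{Part 2: a tree of constant size.}
This part follows \citet{fu2018}. Let $\eta=\delta/(7K)$. In a \emph{block tree}, each node $u$ has a state $k_u$ and a list of actions with non-negative gain at $k_u$. No box occurs twice along a root--leaf path. At $u$, the searcher uses the listed actions until the state changes or the list ends. She then moves to the child labelled with the current state, and stops if there is none. Nodes are labelled \emph{single} or \emph{light}, and a single node has exactly one action.

Let $g_u$ be the sum of the gains of the actions at $u$. For $k'>k_u$, let $p_u(k')$ be the sum of their probabilities of moving to $k'$, and let $p_u=\sum_{k'}p_u(k')$.

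We build a tree for $(S,k)$ recursively. Let $a_1,a_2,\dots$ be the actions that an optimal policy uses while the state remains $k$. Let $p_t$ be the probability that $a_t$ changes the state, and let $S_t$ be the set of boxes left after $a_t$. Cut the sequence after the first $t$ with $p_1+\dots+p_t\ge1/\eta$, if there is one. This loses at most $e^{-1/\eta}\le\eta$. The potential
\[
\Theta_t=\sum_{j\le t}p_j+\sum_{k'>k}\big(\Phi(S,k')-\Phi(S_t,k')\big)
\]
starts at $0$, is non-decreasing, and is at most $1/\eta+1+K$. Make $a_t$ a single node if $\lfloor\Theta_t/\eta\rfloor>\lfloor\Theta_{t-1}/\eta\rfloor$. Make each maximal run of the other actions a light node, and chain all these nodes in order. To a node that ends with $a_t$, attach the tree for $(S_t,k')$ for each $k'>k$.

In a light node, $p_u\le\eta$, and each $\Phi(S_t,k')$ drops by at most $\eta$. So discarding the rest of a node after a change of state loses at most $\eta$. By induction on the number of higher states, the tree $\mathcal T$ for $([n],0)$ has value at least $\Phi([n],0)-2K\eta$. Its depth and branching are bounded in terms of $\delta$, so it has at most $N=N(\delta)$ nodes.

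\medskip\noindent\emph{Part 3: only the sums matter.}
Let $\alpha=\eta/(KN)$. Suppose a block tree $\mathcal T'$ has the same shape and labels as $\mathcal T$, and each of its sums $g'_u$, $p'_u(k')$ is within $\alpha$ of the corresponding sum in $\mathcal T$. Then its light nodes have $p'_u\le2\eta$.

Let $\hat g_u$ and $\hat p_u(k')$ be the expected gain and the transition probabilities of executing node $u$ of $\mathcal T$, and use primes for $\mathcal T'$. At a single node these equal the sums. At a light node they lie between $1-2\eta$ times the sums and the sums. Hence
\[
|\hat g_u-\hat g'_u|\le\alpha+4\eta\,\hat g_u,\qquad
|\hat p_u(k')-\hat p'_u(k')|\le\alpha+4\eta\,\hat p_u(k').
\]
Every subtree of $\mathcal T'$ has value in $[0,1]$. Unrolling the value recursions of the two trees therefore shows that their values differ by at most
\[
\sum_u\Pr[\mathcal T\text{ reaches }u]\Big(K\alpha+4\eta\Big(\hat g_u+\sum_{k'>k_u}\hat p_u(k')\Big)\Big)\le NK\alpha+4\eta K\le5K\eta .
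\]
Here we used that $\mathcal T$ has value at most $1$ and changes state at most $K-1$ times. So $\mathcal T'$ has value at least $\Phi([n],0)-7K\eta\ge L-4\delta$.

\medskip\noindent\emph{Part 4: finding such a tree.}
Enumerate the labelled shapes with at most $N$ nodes. A \emph{placement} of box $i$ chooses a set of nodes, none an ancestor of another, and assigns to each an action of $i$ with non-negative gain there. Its vector records, for each node, the gain and the transition probabilities that it contributes. For each single node it also records the number of actions contributed. The dimension is $D\le N(K+1)$. A block tree, up to the order within nodes, is a selection of one placement per box in which every count equals $1$. In $\mathcal T$, each coordinate of the sum is at most $2$, since $g_u\le2\hat g_u\le2$.

To limit the number of placements, split $[0,1]$ into $[0,\alpha/(6n)]$ and intervals whose endpoints have ratio at most $1+\alpha/6$. For each box and state, classify the actions of non-negative gain by the intervals that contain their gain and their transition probabilities. Keep one representative of each class. Replacing the actions of $\mathcal T$ by representatives changes each sum by at most $\alpha/6+2\alpha/6=\alpha/2$. Each box now has $(\alpha^{-1}\log(n/\alpha))^{O(KN)}\le f(\delta)\,n$ placements.

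Apply Lemma~\ref{lem:vector} with $\omega=\alpha/8$. For the right shape, some listed selection is within $\alpha<1$ of $\mathcal T$ in every coordinate. Its counts are integers, so they equal $1$, and it is a tree $\mathcal T'$ as in Part~3. Compute the surrogate value of every listed block tree and output the best one. The policy executes this tree and takes the largest unrounded prize. Its expected payoff is at least $L-4\delta\ge(1-\epsilon)L$.

Finally, consider an instance arising from \eqref{eq:lp}. A forward dynamic program computes $\pi_a$ and $w_{a\ell}$. Its state consists of the node, the position within the node, and the pair (offer, level) holding the largest prize so far, with ties going to the earlier pair.
\end{proof}

\end{document}
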